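# A short proof that best-effort uniform updating minimizes age over an erasure channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sensor harvests energy at unit rate into an infinite battery and sends status updates, each delivered with probability $p$. Feng and Yang proved that, within two restricted classes of online policies, the minimum average age of information is $(2-p)/(2p)$ without feedback and $1/(2p)$ with feedback, and that best-effort uniform policies attain these values. We give a short, elementary proof of both theorems. Without feedback, both bounds follow from the dynamics of the conditional mean age. With feedback, the problem reduces to the case $p=1$ once erasures are attached to energy units. The proof covers all online policies, as Feng and Yang conjectured, and gives explicit bounds at every finite horizon.

## 1. Model and theorem

We use the model of Feng and Yang [1]. Fix $0<p\le 1$ and put
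$$q=1-p,\qquad c=\frac{2-p}{p}.$$

Energy units arrive according to a Poisson process $A(t)$ of rate 1. The battery is infinite and initially holds $E_0\ge0$ units. An update attempt is instantaneous and costs one unit. A fraction of a unit can never be used, so we take $E_0$ to be an integer.

A *policy* is a random sequence of attempt times $0\le l_1\le l_2\le\dots\le\infty$ satisfying
$$M(t):=\#\{k:l_k\le t\}\le E_0+A(t)\qquad\text{for all }t\ge0. \tag{1}$$
The $k$th attempt succeeds if and only if $Z_k=1$, where $Z_1,Z_2,\dots$ are i.i.d. Bernoulli$(p)$ variables independent of $A$.

The *age* $\Delta(t)$ starts at 0, grows with slope 1, and is reset to 0 by each success. Put
$$J(T)=\frac1T\,\mathbb E\int_0^T\Delta(t)\,dt .$$
The problem is to minimize $\limsup_{T\to\infty}J(T)$.

Call a policy *blind* if the pair $(A,(l_k))$ is independent of $(Z_k)$. Every online policy without feedback, deterministic or randomized, is blind. With feedback, the attempt times may also depend on earlier outcomes.

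The two policies of interest are the following.

* **BU** (best-effort uniform, no feedback). At each time $n=1,2,\dots$, make one attempt if the battery is not empty.
* **BUR** (best-effort uniform with retransmission, using feedback). At each time $n/p$, $n=1,2,\dots$, keep attempting until an attempt succeeds or the battery is empty.

Almost surely no energy arrives exactly at a scheduled time, so the convention for such ties does not matter.

**Theorem.** *Let $T>0$.*

**(a) Without feedback.** *Every blind policy satisfies*
$$J(T)\ge\frac{2-p}{2p}\cdot\frac{T}{T+E_0+c}, \tag{2}$$
*and BU satisfies*
$$J(T)\le\frac{2-p}{2p}+\frac{2}{p\sqrt T}. \tag{3}$$

**(b) With feedback.** *Every policy satisfies*
$$J(T)\ge\frac1{2p}\cdot\frac{T}{T+E_0+1/p}, \tag{4}$$
*and BUR satisfies*
$$J(T)\le\frac1{2p}+\frac{2}{p\sqrt{pT}}. \tag{5}$$

*Consequently, BU is optimal among all online policies without feedback, with $\lim J(T)=(2-p)/(2p)$. Likewise, BUR is optimal among all online policies with feedback, with $\lim J(T)=1/(2p)$.*

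## 2. Previous work and what is new

BU was introduced by Yang, Wu and Wu [2] for a sensing problem. The same authors proved that it minimizes the long-run average age, almost surely, when $p=1$ [3].

For general $p$, Feng and Yang [1, Theorems 2 and 6] proved the following.

* BU attains $(2-p)/(2p)$ and is optimal among the online policies without feedback that satisfy $\mathbb E\,l_n<\infty$ for all $n$.
* BUR attains $1/(2p)$, and no "uniformly bounded" online policy with feedback does better. Such a policy must satisfy $\mathbb E[M(t)-M(t-\delta)]\le C\delta$. Each gap between its successes must also be bounded by a fixed square-integrable function of the number of attempts in that gap.

In their conclusion they conjecture that both restrictions can be removed. Their proof uses twelve lemmas and four auxiliary theorems. It involves two families of virtual policies that discard energy, exponential martingales for hitting times, renewal theory, and a reduction to renewal policies. The survey [4] presents the same virtual-policy approach, and I know of no simpler proof in the literature.

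Related results are known when the constraint is on transmissions rather than on a random energy supply. Kadota et al. [5] bound the age from below by counting deliveries and using convexity, an idea we use for (4). Munari and Badia [6] minimize the expected age without feedback for a fixed number of attempts, by writing it as a quadratic form and reducing to a linear system. Our lemma below bounds that same quantity, and I claim no novelty for the value of the bound. Zhu et al. [7] derive a closed-form lower bound without feedback under a rate constraint.

Our ingredients are standard. The recursion for the mean age and its contraction towards a fixed point appear, for example, in [8, Appendix D]. Squaring a queue recursion is a classical device [9].

**The contribution is the proof**, which rests on three observations.

1. Balancing the rises and falls of the mean age and of its square gives the lower bound in one application of Cauchy–Schwarz, with no boundary terms to estimate.
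2. Under BU, every slot with an energy arrival contracts the excess mean age, whatever the battery level. This separates the effect of erasures from that of an empty battery, which is the purpose of the virtual policies in [1].
3. Path by path, BUR is BU on an error-free channel with a thinned energy supply.

The removal of both restrictions and the finite-horizon bounds come at no extra cost. Beyond the Cauchy–Schwarz and Jensen inequalities, the only quoted result is Poisson thinning [10, §5.1]: if each point of a rate-1 Poisson process is kept independently with probability $p$, the kept points form a Poisson process of rate $p$.

## 3. Proof

### 3.1 The lower bound without feedback

For a blind policy, define the conditional mean age
$$a(t)=\mathbb E\big[\Delta(t)\mid A,(l_k)\big].$$
Given $A$ and the attempt times, the age just before attempt $k$ depends only on $Z_1,\dots,Z_{k-1}$. That attempt multiplies the age by $1-Z_k$, which is independent of these variables and has mean $q$. Hence:

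> $(\ast)$ The function $a$ starts at 0, grows with slope 1, and is multiplied by $q$ at each attempt.

Simultaneous attempts act in succession, and $a(t)$ is the value after any attempts at time $t$.

**Lemma.** *If $a$ satisfies $(\ast)$ with $m$ attempts in $[0,T]$, then*
$$2\int_0^Ta(t)\,dt\ \ge\ \frac{T^2}{1+m/c}.$$

*Proof.* Let $d_k$ be the drop in $a$ at attempt $k$. That attempt takes $a$ from $d_k/p$ to $qd_k/p$, so it lowers $a^2$ by $(1-q^2)d_k^2/p^2=c\,d_k^2$. Between attempts, $a'=1$ and $(a^2)'=2a$. For each of $a$ and $a^2$, the total rise equals the final value plus the total drop:
$$T=a(T)+\sum_{k=1}^m d_k,\qquad 2\int_0^Ta(t)\,dt=a(T)^2+c\sum_{k=1}^m d_k^2 .$$
The claim is now the Cauchy–Schwarz inequality
$$\Big(a(T)+\sum_{k=1}^m d_k\Big)^2\le\Big(1+\frac mc\Big)\Big(a(T)^2+c\sum_{k=1}^m d_k^2\Big).\qquad\square$$

By (1), $\mathbb E M(T)\le T+E_0$. The lemma and Jensen's inequality give
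$$J(T)=\frac1T\,\mathbb E\int_0^Ta(t)\,dt\ \ge\ \mathbb E\,\frac{T/2}{1+M(T)/c}\ \ge\ \frac{T/2}{1+(T+E_0)/c}.$$
This is (2).

### 3.2 The upper bound for BU

Let $\xi_n=A(n)-A(n-1)$. These variables are i.i.d. with mean 1 and variance 1, and $\mathbb P(\xi_n\ge1)=1-e^{-1}\ge\frac12$. Let $I_n$ be the indicator that BU skips time $n$ because the battery is empty.

**Skips are rare.** The battery level $B_n$ just after time $n$ satisfies $B_0=E_0$ and
$$B_n=(B_{n-1}+\xi_n-1)^+=B_{n-1}+\xi_n-1+I_n .$$
Since $\xi_n$ is independent of $B_{n-1}$, the first expression gives $\mathbb EB_n^2\le\mathbb EB_{n-1}^2+1$. Thus $\mathbb EB_n^2\le E_0^2+n$. The second expression then gives
$$\sum_{k=1}^n\mathbb EI_k=\mathbb EB_n-E_0\le\sqrt{E_0^2+n}-E_0\le\sqrt n. \tag{6}$$

**Skips are cheap.** BU is blind, so $(\ast)$ applies. Define the excess mean age
$$w_n=\big(a(n)-q/p\big)^+ .$$
It is a function of $\xi_1,\dots,\xi_n$, and $0\le w_n\le n$. There are two cases.

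* If BU attempts at time $n$, then $a(n)=q\,(a(n-1)+1)$. Equivalently, $a(n)-q/p=q\,(a(n-1)-q/p)$, so $w_n=q\,w_{n-1}$.
* If BU skips time $n$, then $a(n)=a(n-1)+1$, so $w_n\le w_{n-1}+1$.

BU always attempts when $\xi_n\ge1$. So in both cases
$$w_n\le\big(1-p\,\mathbf 1\{\xi_n\ge1\}\big)\,w_{n-1}+I_n .$$
Since $\xi_n$ is independent of $w_{n-1}$,
$$\mathbb Ew_n\le(1-p/2)\,\mathbb Ew_{n-1}+\mathbb EI_n .$$
Put $W=\sum_{n=0}^{\lfloor T\rfloor}\mathbb Ew_n$. Summing over $1\le n\le\lfloor T\rfloor$, and using $w_0=0$ and (6), gives $W\le(1-p/2)W+\sqrt T$. Hence $W\le2\sqrt T/p$.

Finally, $a(t)\le q/p+w_{\lfloor t\rfloor}+(t-\lfloor t\rfloor)$ and $\int_0^T(t-\lfloor t\rfloor)\,dt\le T/2$. Therefore
$$J(T)\le\frac qp+\frac12+\frac WT\le\frac{2-p}{2p}+\frac2{p\sqrt T}.$$
This is (3). Note that the bound does not depend on $E_0$.

### 3.3 Feedback reduces to an error-free channel

Number the energy units in order of arrival, starting with the $E_0$ initial ones. By (1), we may say that attempt $k$ spends unit $k$. Call unit $k$ *good* if $Z_k=1$. An attempt then succeeds exactly when it spends a good unit. These labels are only bookkeeping: the sensor need not know them.

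The number of good units supplied by time $t$ is
$$G(t)=\sum_{k=1}^{E_0+A(t)}Z_k ,$$
which does not depend on the policy. We have $\mathbb EG(t)=p(t+E_0)$. By thinning, $G(t)-G(0)$ is a Poisson process of rate $p$. It is independent of $G(0)$, since it involves only $A$ and the $Z_k$ with $k>E_0$.

**Lower bound.** By (1), any policy has at most $G(T)$ successes in $[0,T]$. They cut $[0,T]$ into at most $1+G(T)$ intervals, of lengths $x_i$ say. By Cauchy–Schwarz,
$$2\int_0^T\Delta(t)\,dt=\sum_i x_i^2\ge\frac{T^2}{1+G(T)} .$$
Jensen's inequality now gives
$$J(T)\ge\frac{T/2}{1+p(T+E_0)}.$$
This is (4).

**Upper bound.** At each time $n/p$, BUR spends its stored units in order until it has spent a good one or has none left. If the battery holds a good unit, exactly one good unit is spent and the age is reset. Otherwise no good unit is spent and the age is not reset. This is precisely best-effort updating at the times $n/p$ over an error-free channel, powered by the good units alone.

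Change the clock to $u=pt$. Good units now arrive at rate 1, and the scheduled times are the positive integers. So, given $G(0)$, the process $p\,\Delta(u/p)$ is the age under BU with success probability 1 and initial energy $G(0)$. Apply (3) to that system and average over $G(0)$:
$$p\,J(T)=\frac1{pT}\,\mathbb E\int_0^{pT}p\,\Delta(u/p)\,du\le\frac12+\frac2{\sqrt{pT}} .$$
This is (5).

Letting $T\to\infty$ in (2)–(5) gives the optimality statements. $\blacksquare$

## 4. Comparison with the original

Every policy in the two classes of [1] satisfies (1), and every policy in the first class is blind. The theorem therefore contains Theorems 2 and 6 of [1], for all $p\in(0,1]$ and all initial energies.

BU belongs to the first class, because $l_n$ is at most the $n$th index $k$ with $\xi_k\ge1$, and so $\mathbb E\,l_n\le2n$. BUR does not literally belong to the second class: it attempts at time $1/p$ with positive probability, which violates $\mathbb E[M(t)-M(t-\delta)]\le C\delta$ for small $\delta$. Part (b) proves its optimality in a class that does contain it.

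The table shows what replaces each part of the original proof.

| Claim | Proof in [1] | Proof here |
|---|---|---|
| Lower bound without feedback | Lemmas 1–2 and Theorem 1: a double series and interchanges of limits | Two balance identities, Cauchy–Schwarz and Jensen |
| BU attains it | Lemmas 3–6: virtual policies, an exponential martingale and renewal theory | Two one-step recursions |
| Lower bound with feedback | Lemmas 7–8 and Theorems 3–5: reduction to renewal policies | Counting good units, Cauchy–Schwarz and Jensen |
| BUR attains it | Lemmas 9–12: further virtual policies and a hitting-time estimate | The BU bound at $p=1$ |
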